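\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage{amssymb,mathtools,mathrsfs,enumitem}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dd}{\mathop{}\!\mathrm d}

\begin{document}

\title{An obtuse wedge theorem for nonlocal minimal surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the half-space in the half-space theorem for nonlocal $s$-minimal surfaces can be replaced by a wedge. In the plane every obtuse wedge will do, for all $s\in(0,1)$. In any dimension every obtuse wedge will do once $s$ is close enough to $1$, depending on the angle. In neither statement can the right angle be lowered.
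\end{abstract}

\maketitle

\section{Introduction}

\subsection{Half-spaces and wedges in the classical theory}
Hoffman and Meeks~\cite{HM90} proved that a connected, properly immersed minimal surface of $\R^3$ which avoids a half-space is a plane. Their hypotheses leave no room to spare. In $\R^{n+1}$ with $n\ge3$, catenoids lie in slabs. In $\R^3$, the half-space cannot be traded for a wedge. Indeed, Scherk's singly periodic surfaces stay within bounded distance of two planes crossing at an arbitrarily small angle, so they avoid wedges of every opening less than $\pi$.

\subsection{The nonlocal half-space theorem}
For $s\in(0,1)$, the fractional perimeter of Caffarelli, Roquejoffre, and Savin~\cite{CRS10} is
$$
\Per_s(E;\Omega)=\frac12\iint_{(\R^{n+1})^2\setminus(\Omega^c)^2}\frac{|\chi_E(x)-\chi_E(w)|}{|x-w|^{n+1+s}}\dd x\dd w .
$$
Following Millot, Sire, and Wang~\cite{MSW19}, we call $E\subset\R^{n+1}$ \emph{stationary} if $\Per_s(E;\Omega)$ is finite for every ball $\Omega$ and its derivative $\delta\Per_s(E)[X]$ along the flow of $X$ vanishes for every $X\in C^1_c(\Omega;\R^{n+1})$. If $\partial E$ is smooth near the support of $X$, with outer normal $\nu$, then by~\cite[Section~6]{FFMMM15}
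\begin{equation}\label{firstvar}
\delta\Per_s(E)[X]=\int_{\partial E}\mathrm H_{s,E}\,X\cdot\nu\dd\Ha^n,\qquad
\mathrm H_{s,E}(x)\coloneqq\mathrm{P.V.}\int_{\R^{n+1}}\frac{\chi_{E^c}(w)-\chi_E(w)}{|x-w|^{n+1+s}}\dd w .
\end{equation}
Thus a smooth set is stationary exactly when $\mathrm H_{s,E}=0$ on $\partial E$. Sets are identified up to null sets, and $\partial E$ consists of the points around which both $E$ and $E^c$ have positive measure in every ball.

A half-space theorem for minimisers of $\Per_s$ can be found in~\cite[Theorem~1.6]{CFL21}. Without minimality, Cozzi and Valdinoci~\cite{CV20} treated surfaces trapped between two sublinear graphs. The one-sided statement is due to Cozzi and Thompson.

\begin{thm}[Cozzi and Thompson~\cite{CT26}]\label{thm:CT}
Let $n\ge1$ and $s\in(0,1)$. A non-empty smooth stationary set $E\subset\R^{n+1}$ that is contained in a half-space is itself a half-space.
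\end{thm}

They also cover viscosity solutions that satisfy volume density estimates. Kwa\'snicki and Thompson~\cite{KT26} have since proved these estimates whenever $|\partial E|=0$. These advances weaken the regularity required of $E$. Here we ask how small the omitted region can be.

\subsection{Obtuse wedges}
Write $x=(r\cos\theta,r\sin\theta,z)$ with $z\in\R^{n-1}$. A \emph{wedge of opening} $\omega\in(0,\pi]$ is a set congruent to $\{|\theta|<\omega/2\}$, and its \emph{edge} corresponds to $\{r=0\}$. We say that $E$ \emph{omits} $W$ if $|E\cap W|=0$. Theorem~\ref{thm:CT} is the case $\omega=\pi$ of the following result.

\begin{thm}\label{thm:main}
Let $n\ge1$, $s\in(0,1)$, and $\omega\in(\pi/2,\pi]$. Let $E\subset\R^{n+1}$ be a non-empty stationary set that omits a wedge of opening $\omega$. Then $E$ is a half-space in each of the following cases:
\begin{enumerate}[label=$(\alph*)$]
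\item\label{a} $n=1$ or, more generally, $E$ is invariant under $n-1$ linearly independent translations;
\item\label{b} $\omega\ge\omega_0$, where $\omega_0<\pi$ depends only on $n$ and $s$;
\item\label{c} $s\ge s_0$, where $s_0<1$ depends only on $n$ and $\omega$.
\end{enumerate}
For $\omega=\pi/2$ the conclusion fails for all $n$ and $s$, since the cross $\{x_1x_2<0\}$ is stationary.
\end{thm}

Call a set \emph{non-flat} if it is not $\varnothing$, $\R^{n+1}$, or a half-space. Let $\omega_{n,s}$ be the supremum of the openings of the wedges omitted by non-flat stationary sets. Theorem~\ref{thm:main} gives
$$
\frac\pi2\le\omega_{n,s}<\pi,\qquad \omega_{1,s}=\frac\pi2\ \text{ for all } s,\qquad \lim_{s\to1}\omega_{n,s}=\frac\pi2\ \text{ for all } n .
$$
We will also see that $\omega_{n,s}$ is attained by a cone.

The last limit is perhaps unexpected. As $s\to1$ the equation tends to the minimal surface equation, for which no wedge of opening less than $\pi$ forces flatness. Yet the critical angle does not approach $\pi$. The shape of the omitted region matters here: the fractional catenoids of D\'avila, del Pino, and Wei~\cite{DDW18} omit \emph{circular} cones that tend to a half-space as $s\to1$. Note also that case~\ref{a} covers, for every $s$, the singly periodic surfaces of $\R^3$, the class to which Scherk's examples belong.

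It is natural to ask whether $\omega_{n,s}=\pi/2$ for all $n$ and $s$. We have not been able to decide this when $n\ge2$, and our $\omega_0$ and $s_0$ are not explicit. Moreover, the cross is singular along its edge, and we do not claim that $\pi/2$ is optimal among smooth sets.

\subsection{Outline of the proof}
We use variations instead of the barriers of~\cite{HM90,CT26}. An omitted wedge forces the energy to grow at most like that of a hyperplane. By the monotonicity formula, we may then assume that $E$ is a cone.

Suppose first that the cone depends only on $\theta$ and has at least four faces. We rotate the faces lying on one side of a given angle and look at the sign of the variation. One such rotation shows that the gaps of the cone, other than the omitted wedge, have total angle at least $\omega$. Two more then give $\kappa(\pi-\omega)\le\kappa(\omega)$ for an explicit decreasing function $\kappa$, that is, $\omega\le\pi/2$.

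For a general cone we use the field $f(\theta)\partial_\theta$. We can take $f$ non-decreasing along the cone, because it may return to its initial value inside the omitted wedge. Rotating half-hyperplanes is a familiar device for classical minimal surfaces; see, for instance, \cite{EW22}. As $s\to1$, the leading order of the resulting identity makes the cone concentrate on finitely many half-hyperplanes. The next order retains the nonlocal interaction between them, as a family of inequalities. These are exactly what the planar argument needs, so at most two faces survive, each with multiplicity one. A density gap that is uniform in $s$ concludes the proof.

\section{Some preparatory results}

\noindent
We recall the theory of stationary sets, reduce the problem to cones, analyse the cones that depend only on $\theta$, and prove the uniform density gap. Throughout, $a\coloneqq1-s$, and $B'_\rho$ is a ball of $\R^n$. In Subsection~\ref{sub:gap} and Section~\ref{sec:limit}, the constants $C$ and $c$ do not depend on $s\in[\frac12,1)$.

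\subsection{Stationary sets and their extensions}
The extension~\cite{CS07} of a bounded function $u$ on $\R^{n+1}$ is $U(x,y)=(P_y*u)(x)$, for $y>0$. Here $P_y(x)$ is the multiple of $y^s(|x|^2+y^2)^{-\frac{n+1+s}2}$ with unit integral. We write $\nabla$ for the gradient in $(x,y)$ and $B_\rho^+(p)$ for the upper half-ball centred at $(p,0)$.

Let $|u|\le2$. Since $|\nabla P_y|\le CP_y/y$, we have, with $C=C(n)$,
\begin{equation}\label{grad}
|\nabla U|\le\frac Cy,\qquad\text{and}\qquad|\nabla U(x,y)|\le\frac{Cy^{s-1}}{\rho^{s}}\quad\text{if $u$ is constant in }B_\rho(x).
\end{equation}
If $u\in L^2$, testing $\dv(y^a\nabla U^2)=2y^a|\nabla U|^2$ with $y^s$ gives $\int y|\nabla U|^2=\frac s2\int u^2$. We apply this to $u\chi_{B_{M\rho}(p)}$ and~\eqref{grad} to the rest of $u$. For $M\ge2$ and $s\ge\frac12$ we obtain
\begin{equation}\label{LP}
\int_{B^+_\rho(p)}y|\nabla U|^2\le\int_{B_{M\rho}(p)}u^2+\frac{C(n)\rho^{n+1}}{M}.
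\end{equation}

The extension of a set $E$ is that of $u=\chi_{E^c}-\chi_E$. If $E$ has locally finite $s$-perimeter, then $y^a|\nabla U|^2$ is locally integrable up to $\{y=0\}$. Let $Z=(X,Y)$ be a compactly supported $C^1$ field on $\{y\ge0\}$ with $Y=0$ on $\{y=0\}$, and set
$$
q[Z]\coloneqq|\nabla U|^2\Big(\dv Z+\frac{aY}y\Big)-2(DZ\,\nabla U)\cdot\nabla U .
$$
By~\cite[Section~2]{MSW19},
\begin{equation}\label{Q}
Q_E(Z)\coloneqq\int y^aq[Z]\dd x\dd y=\gamma_{n,s}\,\delta\Per_s(E)[X(\cdot,0)].
\end{equation}
The normalising constant $\gamma_{n,s}>0$ has a finite positive limit as $s\to1$.

Define
$$
\Theta_E(p,\rho)\coloneqq\frac1{e_s\rho^{n+a}}\int_{B^+_\rho(p)}y^a|\nabla U|^2,
$$
where $e_s$ is chosen so that this equals $1$ at boundary points of a half-space. For the half-space $\{x_1<0\}$ one has $y^a|\nabla U|^2=c_s^2\,y^{s-1}(x_1^2+y^2)^{-s}$, with $c_s\to2/\pi$ as $s\to1$. Hence, with $\sigma\coloneqq4/\pi$,
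\begin{equation}\label{flat}
a\,y^a|\nabla U|^2\dd x\dd y\rightharpoonup\sigma\,\Ha^n|_{\{x_1=y=0\}}\qquad\text{and}\qquad a\,e_s\to\sigma|B_1'|\qquad\text{as }s\to1 .
\end{equation}

We use four known facts on stationary sets. The first three are from~\cite[Section~6]{MSW19} and are restated in~\cite[Section~2.1]{WW26}. The fourth is due to Wang and Wang~\cite[Theorems~1.3 and~7.4]{WW26}. Cones have their vertex at the origin.
\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} For $0<\rho<R$,
$$
\Theta_E(p,R)-\Theta_E(p,\rho)=\frac2{e_s}\int_{B_R^+(p)\setminus B_\rho^+(p)}y^a\frac{|(x-p,y)\cdot\nabla U|^2}{|(x-p,y)|^{n+2+a}} .
$$
Thus $\Theta(E)\coloneqq\lim_{\rho\to\infty}\Theta_E(p,\rho)$ exists in $[0,\infty]$, and it does not depend on $p$.
\item\label{S2} For fixed $s$, a sequence of stationary sets with $\sup_j\Theta(E_j)<\infty$ has a subsequence converging in $L^1_{\rm loc}$ to a stationary set, with convergence of $\Theta_{E_j}(p,\rho)$ for all $p$ and $\rho$.
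\item\label{S3} The blow-ups of $E$ at $p\in\partial E$ are stationary cones $\cC\neq\varnothing,\R^{n+1}$ with $\Theta(\cC)=\Theta_E(p,0^+)$. Every stationary cone other than $\varnothing$ and $\R^{n+1}$ has $\Theta\ge1$, with equality only for half-spaces. In particular, $\Theta_E(p,\rho)\ge1$ for $p\in\partial E$.
\item\label{S4} If a blow-up at $p$ is a half-space, then $\partial E$ is smooth near $p$. There is $\delta_{n,s}>0$ such that every non-flat stationary cone has $\Theta\ge1+\delta_{n,s}$.
\end{enumerate}
For a cone $\cC$, let $V(\cC)$ be the largest subspace along which $\cC$ is translation invariant. As usual, the blow-ups of $\cC$ at $p\notin V(\cC)$ are invariant along $V(\cC)+\R p$.

\subsection{Reduction to cones}

\begin{prop}\label{prop:cone}
Let $E$ be a non-flat stationary set omitting a wedge $W$ of opening at least $\pi/2$, whose edge contains the origin. Then $\Theta(E)\le C(n,s)$, and for some $R_j\to\infty$ the sets $E/R_j$ converge in $L^1_{\rm loc}$ to a non-flat stationary cone that omits $W$.
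\end{prop}

\begin{proof}
We first show that $\int_{B_1^+}y^a|\nabla U|^2\le C(n,s)$ for every stationary set that omits $B_{1/2}$. Fix an integer $N\ge64(n+1)/a$ and a smooth function $\zeta$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Let
$$
\psi\coloneqq(4-|x|^2)_+^N,\qquad g\coloneqq2N|x|^2(4-|x|^2)_+^{N-1},\qquad Z\coloneqq\zeta(y)\,(-\psi x,\,yg).
$$
With $\hat x=x/|x|$ we have $D(-\psi x)=g\,\hat x\otimes\hat x-\psi I$. So, for $y<1$,
\begin{align*}
q[Z]&=\big((2+a)g-(n+1)\psi\big)|\nabla U|^2-2g\big((\hat x\cdot\nabla_xU)^2+U_y^2\big)\\
&\qquad+2\psi|\nabla_xU|^2-2yU_y\nabla g\cdot\nabla_xU\\
&\ge\big(ag-(n+1)\psi-y|\nabla g|\big)|\nabla U|^2 .
\end{align*}
If $|x|\ge\frac14$, then $(n+1)\psi\le\frac a2g$ by the choice of $N$, and $y|\nabla g|\le\frac a4g+Cy^2$ by Young's inequality. By~\eqref{grad}, it follows that $q[Z]\ge\frac a4g|\nabla U|^2-C$ in $\{|x|\ge\frac14,\,y<1\}$. On the rest of the support of $Z$, the integral of $y^a|\nabla U|^2$ is bounded, again by~\eqref{grad}. Since $Q_E(Z)=0$, the estimate follows.

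For every $R>0$, the wedge $W$ contains a ball $B_{R/2}(p)$ with $|p|=R/\sqrt2$, and $B_{R/4}\subset B_R(p)$. Scaling gives $\Theta_E(0,R/4)\le C$, and hence $\Theta(E)\le C$.

If $\Theta(E)=1$, then~\ref{S1} and~\ref{S3} would make $E$ a cone about a boundary point, and then a half-space. So $\Theta(E)>1$. By~\ref{S2}, some sequence $E/R_j$ converges to a stationary set $\cC$ with $\Theta_\cC(0,\rho)=\Theta(E)$ for all $\rho$. It omits $W$, it is a cone by~\ref{S1}, and it is non-flat because $\Theta(\cC)>1$.
\end{proof}

Since our cones may be singular, we need the following version of Theorem~\ref{thm:CT}.

\begin{lem}\label{lem:half}
No non-flat stationary cone is contained in a half-space.
\end{lem}

\begin{proof}
Otherwise, choose a counterexample $\cC\subset\{x_{n+1}<0\}$ for which $V=V(\cC)$ has the largest dimension. Then $V\subset\{x_{n+1}=0\}$ and $\dim V\le n-1$. Let $\Pi$ be the projection onto $V^\perp$, and let $p$ maximise $x_{n+1}$ among the unit vectors of $V^\perp$ in the support of $\chi_\cC$. Then $-1<p_{n+1}\le0$, and $\cC$ lies in the convex set $K\coloneqq\{x_{n+1}\le p_{n+1}|\Pi x|\}$. Moreover, $p\in\partial\cC\cap\partial K$ and $\partial K$ is smooth near $p$.

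The blow-ups of $\cC$ at $p$ thus lie in a half-space, so they are half-spaces by the maximality of $\dim V$. By~\ref{S4}, $\partial\cC$ is smooth near $p$. If $T\supset K$ is the tangent half-space at $p$, then
$$
0=\mathrm H_{s,\cC}(p)=2\int_{T\setminus\cC}\frac{\dd w}{|p-w|^{n+1+s}} .
$$
Hence $\cC=T$, a contradiction.
\end{proof}

\subsection{The curvature of a fan}
Given $m\ge0$ and angles $\theta_1<\dots<\theta_{2m}<\theta_1+2\pi$, we call
$$
\Sigma\coloneqq\bigcup_{i=1}^m\{\theta_{2i-1}<\theta<\theta_{2i}\}
$$
a \emph{fan}. For $s\in(0,1]$, let $\kappa$ be the odd $2\pi$-periodic function with
$$
\kappa(t)\coloneqq(\sin t)^{-s}\int_t^\pi(\sin\phi)^s\dd\phi\qquad\text{for }t\in(0,\pi),
$$
and $\kappa(\pi)=0$. Set
$$
F_i\coloneqq\sum_{j\ne i}(-1)^{i+j+1}\kappa(\theta_i-\theta_j),\qquad
S_l\coloneqq\sum_{i>l}F_i=\sum_{i>l\ge j}(-1)^{i+j+1}\kappa(\theta_i-\theta_j).
$$

For $s<1$, the divergence theorem gives $\mathrm H_{s,\Sigma}(x)=\frac2s\int_{\partial\Sigma}(w-x)\cdot\nu(w)\,|w-x|^{-n-1-s}\dd\Ha^n(w)$. On the $j$-th face, $\nu=(-1)^je_\theta$, where $e_\theta=(-\sin\theta,\cos\theta,0)$. We integrate in $z$ and use
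$$
\int_0^\infty\frac{r\sin t\dd\rho}{(\rho^2+r^2-2r\rho\cos t)^{\frac{2+s}2}}=r^{-s}\kappa(t),
$$
which for $t\in(0,\pi)$ follows from the substitution $\rho=r\cos t-r\sin t\cot\phi$. The outcome is
\begin{equation}\label{Hfan}
\mathrm H_{s,\Sigma}=(-1)^ib_{n,s}\,r^{-s}F_i\qquad\text{on }\{\theta=\theta_i\},
\end{equation}
where $b_{n,s}=\frac2s\int_{\R^{n-1}}(1+|z|^2)^{-\frac{n+1+s}2}\dd z$ and $b_{1,s}=\frac2s$.

\begin{lem}\label{lem:k}
For $s\in(0,1]$, the function $k\coloneqq-\kappa'$ is positive and strictly convex on $(0,2\pi)$, and $k(2\pi-t)=k(t)$.
\end{lem}

\begin{proof}
For $|\tau|<\pi$ we have $\kappa(\pi-\tau)=\tau\int_0^1(\sin(\xi\tau)/\sin\tau)^s\dd\xi$. By Euler's product formula,
$$
\log\frac{\sin(\xi\tau)}{\xi\sin\tau}=\sum_{l\ge1}\frac{1-\xi^{2l}}{l}\sum_{i\ge1}\Big(\frac\tau{i\pi}\Big)^{2l}.
$$
Multiplying by $s$, exponentiating, and integrating in $\xi$, we see that $k(\pi-\tau)$ is a power series in $\tau^2$ with positive coefficients.
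\end{proof}

The next lemma is the source of the right angle. It assumes only inequalities, which will be essential in Section~\ref{sec:limit}.

\begin{lem}\label{lem:angle}
Let $s\in(0,1]$ and $m\ge2$. If $S_1$, $S_2$, and $S_{2m-1}$ are non-positive, then $\theta_{2m}-\theta_1\ge3\pi/2$.
\end{lem}

\begin{proof}
Assume $\theta_1=0$, and write $\ell=\theta_2$, $L=\theta_{2m}$, and $\omega=2\pi-L$. Let $\Gamma\coloneqq\bigcup_{i=1}^{m-1}(\theta_{2i},\theta_{2i+1})$ be the union of the gaps. Grouping consecutive terms and using $\kappa(L)=-\kappa(\omega)$, we find
\begin{gather*}
S_1=\int_\Gamma k(\theta)\dd\theta-\kappa(\omega),\qquad S_{2m-1}=\int_\Gamma k(L-\theta)\dd\theta-\kappa(\omega),\\
S_2=\int_{(\ell,L)\setminus\Gamma}h(\theta)\dd\theta,\qquad\text{where }h(\theta)\coloneqq k(\theta-\ell)-k(\theta).
\end{gather*}
By Lemma~\ref{lem:k}, $h$ is strictly decreasing on $(\ell,2\pi)$ and odd about $\pi+\ell/2$. Therefore
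$$
0\ge S_2\ge\int_{\ell+|\Gamma|}^Lh(\theta)\dd\theta .
$$
It follows that the midpoint of $(\ell+|\Gamma|,L)$ is at least $\pi+\ell/2$, which means that $|\Gamma|\ge\omega$. In particular $\omega<L$, that is, $\omega<\pi$.

The function $k(\theta)+k(L-\theta)$ is positive, convex, and even about $L/2$. Among subsets of $(0,L)$ of measure at least $\omega$, its integral is thus smallest on the centred interval $(\pi-\omega,\pi)$. Hence
$$
0\ge S_1+S_{2m-1}\ge2\int_{\pi-\omega}^\pi k(\theta)\dd\theta-2\kappa(\omega)=2\kappa(\pi-\omega)-2\kappa(\omega).
$$
As $\kappa$ is strictly decreasing, $\omega\le\pi-\omega$.
\end{proof}

\subsection{A uniform density gap}\label{sub:gap}
The constant $\delta_{n,s}$ in~\ref{S4} could a priori vanish as $s\to1$. We show that it does not, by adapting White's blow-up proof of the regularity theorem~\cite{W05}. The analytic input is the following estimate.

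\begin{lem}\label{lem:lip}
Let $n\ge2$ and $s\in[\frac12,1)$. Let $E$ be a stationary set that coincides in $B_1$ with the subgraph $\bar E$ of a $1$-Lipschitz function $v\colon\R^n\to\R$ with $v(0)=0$. Then $\|\nabla v\|_{C^\alpha(B'_{1/16})}\le C$, with $\alpha\in(0,1)$ and $C$ depending only on $n$.
\end{lem}

\begin{proof}
Let $G(t)\coloneqq\int_0^t(1+\tau^2)^{-\frac{n+1+s}2}\dd\tau$. Vertical variations of the graph (see~\cite{CL21}) give, for $\phi\in C_c^\infty(B'_{1/4})$,
$$
\iint G\Big(\frac{v(x')-v(w')}{|x'-w'|}\Big)\frac{\phi(x')-\phi(w')}{|x'-w'|^{n+s}}\dd x'\dd w'=\int g(x',v(x'))\,\phi(x')\dd x' .
$$
Here $g(x)\coloneqq2\int(\chi_E-\chi_{\bar E})(w)\,|x-w|^{-n-1-s}\dd w$ satisfies $|\nabla g|\le C$ in $B_{1/2}$. For $0<|h|<\frac18$, the quotient $v_h\coloneqq(v(\cdot+h)-v)/|h|$ is Lipschitz and bounded by $1$. It solves
$$
\iint A(x',w')\frac{(v_h(x')-v_h(w'))(\phi(x')-\phi(w'))}{|x'-w'|^{n+1+s}}\dd x'\dd w'=\int g_h\phi\qquad\text{for }\phi\in C_c^\infty(B'_{1/8}),
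$$
with $|g_h|\le C$. The coefficient $A$ is an average of values of $G'$ on $[-1,1]$. It is symmetric and satisfies $c\le A\le1$.

We may remove the right-hand side as follows. Fix disjoint unit balls $D_\pm\subset B'_{10}\setminus B'_2$ and redefine $v_h$ to be $\pm2$ on $D_\pm$. This changes $g_h$ by a bounded function. For $x'\in B'_{1/8}$, the integral $\int_{D_\pm}(v_h(x')\mp2)|x'-w'|^{-n-1-s}\dd w'$ has sign $\mp$ and modulus at least $c$. So we can cancel $g_h$ by adding to $A$ suitable functions $b_\pm(x')\in[0,C]$ on $B'_{1/8}\times D_\pm$, and symmetrically.

We now apply Kassmann's theorem~\cite[Theorem~1.1]{K09}. It states that bounded weak solutions of homogeneous equations with symmetric kernels comparable to $(1-s)|x'-w'|^{-n-1-s}$ satisfy an interior H\"older estimate in terms of their supremum, with exponent and constant uniform for $s\in[\frac12,1)$. Thus $\|v_h\|_{C^\alpha(B'_{1/16})}\le C$, and we let $h\to0$.
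\end{proof}

\begin{prop}\label{prop:gap}
Let $n\ge2$ and $s_j\to1$. If $\cC_j\subset\R^{n+1}$ is a non-flat cone, stationary for $\Per_{s_j}$, then $\liminf_j\Theta(\cC_j)>1$.
\end{prop}

\begin{proof}
Suppose that $\Theta(\cC_j)\to1$ along a subsequence.

\smallskip\noindent\textbf{Step 1. Choice of two points.}
Among the non-flat stationary cones with density at most $\Theta(\cC_j)$, pick one for which $V$ has the largest dimension. Call it again $\cC_j$, and let $V_j=V(\cC_j)$ and $d_j=\dist(\cdot,V_j)$. Its blow-ups at points of $\partial\cC_j\setminus V_j$ are half-spaces, so $\partial\cC_j\setminus V_j$ is smooth by~\ref{S4}. Let $\nu_j$ be its outer normal. Since $\dim V_j\le n-1$, we have $D\chi_{\cC_j}=-\nu_j\Ha^n|_{\partial\cC_j}$.

For $p\in\partial\cC_j\setminus V_j$, let $\varrho_j(p)$ be the supremum of the radii $\rho$ such that $|\nu_j-\nu_j(p)|\le\frac12$ on $B_\rho(p)\cap\partial\cC_j\setminus V_j$. In such a ball, $\chi_{\cC_j}$ is non-increasing in all directions within an angle $\pi/4$ of $\nu_j(p)$. So $\cC_j$ is there a $1$-Lipschitz subgraph in the direction $\nu_j(p)$, and Lemma~\ref{lem:lip} applies after scaling.

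We have $\varrho_j\le d_j$. Otherwise, by homogeneity, $\cC_j$ would be the subgraph of a $1$-Lipschitz, $1$-homogeneous function. This function would be $C^1$ at the origin by Lemma~\ref{lem:lip}, hence linear.

By smoothness and homogeneity, $\varepsilon_j\coloneqq\inf\varrho_j/d_j$ is positive. Choose $p_j$ with $\varrho_j(p_j)\le2\varepsilon_jd_j(p_j)$, dilated so that $\varrho_j(p_j)=1$. Then $R_j\coloneqq d_j(p_j)\ge1$ and $\varepsilon_j\ge1/(2R_j)$. There is $q_j\in B_2(p_j)\cap\partial\cC_j\setminus V_j$ with
\begin{equation}\label{tilted}
|\nu_j(q_j)-\nu_j(p_j)|>\tfrac12 .
\end{equation}
If $d_j(q_j)<\frac12$, we move $q_j$ radially away from $V_j$ until $d_j(q_j)=\frac12$, which does not change the normal. Then $|q_j-p_j|\le3$ and $d_j(q_j)\ge\max\{\frac12,R_j-3\}\ge R_j/8$. Hence $\varrho_j(q_j)\ge\frac1{16}$. By Lemma~\ref{lem:lip}, $\partial\cC_j$ is a graph with uniform $C^{1,\alpha}$ bounds in balls of a fixed radius around both $p_j$ and $q_j$.

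\smallskip\noindent\textbf{Step 2. The boundary is almost flat.}
We claim that
\begin{equation}\label{slab}
\sup\big\{|(w-p_j)\cdot\nu_j(p_j)|:w\in\partial\cC_j\cap B_5(p_j)\big\}\to0 .
\end{equation}
As in~\cite[Section~3]{WW26}, we read this off the right-hand side of~\ref{S1}.

If~\eqref{slab} fails, then along a subsequence there are $w_j\in\partial\cC_j\cap B_5(p_j)$ and a fixed $\rho_0\in(0,\frac12)$ with the following property. For $x\in B_{\rho_0}(p_j)$ and $w\in\partial\cC_j\cap B_{\rho_0}(p_j)$, the quantity $(x-w_j)\cdot\nu_j(w)$ has constant sign and modulus at least $c$. Let $\psi\ge0$ be a cutoff supported in $B_{\rho_0}(p_j)$ and equal to $1$ in $B_{\rho_0/2}(p_j)$. For $x\in B_{\rho_0/4}(p_j)$ and $y<1$, the extension $U_j$ of $\cC_j$ satisfies
$$
\nabla_xU_j(x,y)=2\int_{\partial\cC_j}P_y(x-w)\,\psi(w)\,\nu_j(w)\dd\Ha^n(w)+O(1),\qquad y\,\partial_yU_j=O(1).
$$
Therefore, for a fixed small $y_0$,
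$$
|(x-w_j,y)\cdot\nabla U_j|\ge\frac cy\qquad\text{if }x\in B_{\rho_0/4}(p_j)\text{ and }\dist(x,\partial\cC_j)\le y\le y_0 .
$$
For each $y$, such points $x$ fill a set of measure at least $cy$. By~\ref{S1} and~\ref{S3} at $w_j$,
$$
\Theta(\cC_j)-1\ge\frac c{e_{s_j}}\int_0^{y_0}y^{a_j-1}\dd y=\frac{c\,y_0^{a_j}}{a_je_{s_j}},\qquad a_j\coloneqq1-s_j .
$$
By~\eqref{flat} the right-hand side stays away from zero. This contradiction proves~\eqref{slab}.

\smallskip\noindent\textbf{Step 3. Conclusion.}
By~\eqref{slab} and the $C^{1,\alpha}$ bound near $q_j$, we have $\nu_j(q_j)=\pm\nu_j(p_j)+o(1)$. The part of $B_5(p_j)$ below the thin slab given by~\eqref{slab} does not meet $\partial\cC_j$. It contains $p_j-\frac12\nu_j(p_j)$, so it lies in $\cC_j$. Since $q_j+\frac1{32}\nu_j(q_j)$ is exterior to $\cC_j$, the minus sign is impossible. The plus sign contradicts~\eqref{tilted}.
\end{proof}

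\section{Proof of Theorem~\ref{thm:main} for fixed $s$}

\noindent
We first check that the cross is stationary. Its angles are equally spaced, so all $F_i$ vanish. By~\eqref{firstvar}, \eqref{Q}, and~\eqref{Hfan}, $Q(Z)=0$ whenever $Z$ vanishes near $\{r=y=0\}$. By homogeneity, the energy in $\{r^2+y^2<\delta^2,\,|z|<R\}$ is $C_R\delta^{1+a}$. Cutting off a general $Z$ at distance $\delta$ from the edge thus produces an error $O(\delta^a)$, and we let $\delta\to0$.

\begin{proof}[Proof of Theorem~\ref{thm:main}\ref{a}]
We may assume that $\omega<\pi$ and that the edge of the omitted wedge $W$ is $\{r=0\}$. Suppose that $E$ is non-flat, and let $\cC$ be the cone given by Proposition~\ref{prop:cone}. It is invariant along the $(n-1)$-dimensional subspace $V$ spanned by the periods of $E$, so it omits $W+V$. If $V\neq\{r=0\}$, then $W+V$ contains a half-space, against Lemma~\ref{lem:half}. Hence $\cC$ depends only on $\theta$.

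The blow-ups of $\cC$ at boundary points with $r>0$ are invariant along a hyperplane, so they are half-spaces. By~\ref{S4}, the angles of these points are isolated. Thus $\cC$ is a fan with $m\ge1$, and we can label its angles so that $\theta_{2m}-\theta_1\le2\pi-\omega<3\pi/2$. By~\eqref{firstvar} and~\eqref{Hfan}, all $F_i$ vanish. Lemma~\ref{lem:angle} then gives $m=1$, and $0=F_2=\kappa(\theta_2-\theta_1)$ gives $\theta_2-\theta_1=\pi$. So $\cC$ is a half-space, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\ref{b}]
The cross shows that $\omega_{n,s}\ge\pi/2$. By Proposition~\ref{prop:cone} and~\ref{S4}, there are stationary cones $\cC_j$ that omit $\{|\theta|<\omega_j/2\}$, with $\omega_j\to\omega_{n,s}$ and $1+\delta_{n,s}\le\Theta(\cC_j)\le C(n,s)$. By~\ref{S2}, a subsequence converges to a stationary cone with density at least $1+\delta_{n,s}$. This cone is non-flat and omits a wedge of opening $\omega_{n,s}$. By Lemma~\ref{lem:half}, $\omega_{n,s}<\pi$, and any $\omega_0\in(\omega_{n,s},\pi)$ will do.
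\end{proof}

\section{Proof of Theorem~\ref{thm:main} for $s$ close to $1$}\label{sec:limit}

\noindent
We begin with the identity on which the argument rests. Fix a smooth $\eta\colon[0,\infty)\to[0,1]$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For a smooth $2\pi$-periodic function $f$, define
$$
\varphi\coloneqq\eta(|(x,y)|)\,\eta(y/r),\qquad Z_f\coloneqq\varphi\,\big(f(\theta)\,re_\theta,\ f'(\theta)\,y\big).
$$
This field is supported in the closure of $D\coloneqq B_2^+\cap\{y\le2r\}$. We write $\nabla^\top\coloneqq(\partial_r,\nabla_z)$.

\begin{lem}\label{lem:id}
There is a matrix field $T_f$ on $D$, independent of $s$, with $|T_f|\le C_f\,y/r$ and the following property. For every cone $\cC$ of locally finite $s$-perimeter,
\begin{equation}\label{id}
Q_\cC(Z_f)=\int_Dy^a\varphi f'\big(a|\nabla U|^2+2|\nabla^\top U|^2\big)+\int_Dy^a\,T_f\nabla U\cdot\nabla U .
\end{equation}
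If $\cC$ is stationary, then $Q_\cC(Z_f)=0$. If $\cC$ is a fan, then
\begin{equation}\label{Qfan}
Q_\cC(Z_f)=\gamma_{n,s}b_{n,s}\Big(\int_{\R^{n-1}}\int_0^\infty\eta(|(r,z)|)\,r^a\dd r\dd z\Big)\sum_if(\theta_i)F_i .
\end{equation}
\end{lem}

\begin{proof}
Let $Z_0=(fre_\theta,f'y)$. The symmetric part of $D(fre_\theta)$ is $f'e_\theta\otimes e_\theta$, and $\dv Z_0=2f'$. Hence
$$
q[Z_0]=f'\big(a|\nabla U|^2+2|\nabla^\top U|^2\big)-\frac{2y}rf''\,U_y\,(e_\theta\cdot\nabla_xU).
$$
Moreover,
$$
q[\varphi Z_0]=\varphi\,q[Z_0]+|\nabla U|^2\,\nabla\varphi\cdot Z_0-2(\nabla\varphi\cdot\nabla U)(Z_0\cdot\nabla U).
$$
The gradient of $\eta(|(x,y)|)$ is radial, and $(x,y)\cdot\nabla U=0$ for a cone. So this factor contributes only a bounded multiple of $\big((x,y)\cdot Z_0\big)|\nabla U|^2=f'y^2|\nabla U|^2$, and $y^2\le4y/r$ in $D$. The gradient of $\eta(y/r)$ is supported in $\{r\le y\le2r\}$, where its size is at most $C/r$ and $|Z_0|\le C_fr$. This proves~\eqref{id}.

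The field $Z_f$ is smooth away from $\{r=y=0\}$ and satisfies $|Z_f|\le C_fr$ and $|DZ_f|\le C_f$. Cutting it off near this set gives uniformly Lipschitz fields of class $C^1$. The last two claims follow from~\eqref{firstvar}, \eqref{Q}, and~\eqref{Hfan} by dominated convergence.
\end{proof}

The last integral in~\eqref{id} is of lower order. Indeed, $D\cap\{\rho\le r\le2\rho\}$ is covered by $C\rho^{1-n}$ half-balls of radius $C\rho$. Applying~\eqref{LP} in each of them and summing over dyadic $\rho$, we get, for the extension of any set and $s\ge\frac12$,
\begin{equation}\label{carleson}
\int_{D\cap\{r\le\delta\}}\frac yr\,|\nabla U|^2\le C\delta\qquad\text{for }\delta\in(0,2].
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}\ref{c}]
By case~\ref{a}, we may take $n\ge2$. Suppose that the claim fails. By Proposition~\ref{prop:cone}, there are $s_j\to1$ and non-flat cones $\cC_j$, stationary for $\Per_{s_j}$, such that
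$$
\cC_j\subset\{|\theta|\le\beta\},\qquad\beta\coloneqq\pi-\frac\omega2<\frac{3\pi}4 .
$$
Let $a_j=1-s_j$, let $u_j=\chi_{\cC_j^c}-\chi_{\cC_j}$, and let $U_j$ be its extension. Put $J\coloneqq[-\frac{7\pi}8,\frac{7\pi}8]$, and call $f$ \emph{admissible} if it is smooth, $2\pi$-periodic, and non-decreasing on $J$. We pass to subsequences without relabelling.

\smallskip\noindent\textbf{Step 1. Uniform estimates.}
If $\theta\notin J$, then $u_j$ is constant in $B_{cr}(x)$. By~\eqref{grad},
\begin{equation}\label{dom}
y^{a_j}|\nabla U_j|^2\le
\begin{cases}
Cy^{-1/2}r^{-3/2}&\text{in }D\cap\{\theta\notin J\},\\
Cy^{-2}&\text{in }B_2^+\cap\{y\ge r\}.
\end{cases}
\end{equation}
Both bounds are integrable on their regions. We use~\eqref{id} with $f'=1$ on $J$, together with~\eqref{carleson} and~\eqref{dom}, and then rescale. This gives, for all $R>0$,
\begin{equation}\label{bounds}
\int_{B_R^+}y^{a_j}\big(a_j|\nabla U_j|^2+|\nabla^\top U_j|^2\big)\le CR^{n+a_j}.
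\end{equation}

\smallskip\noindent\textbf{Step 2. Convergence to a fan.}
By~\eqref{bounds}, the measures $\mu_j\coloneqq a_jy^{a_j}|\nabla U_j|^2\dd x\dd y$ converge weakly to a measure $\mu$. By~\eqref{grad}, $\mu$ is supported on $\{y=0\}$. Since the $\cC_j$ are cones, $\mu$ is homogeneous of degree $n$.

Let $e$ be a direction of the edge and $\phi\in C_c^\infty(\R^{n+2})$. From $Q_{\cC_j}(\phi e)=0$, the Cauchy--Schwarz inequality, and~\eqref{bounds},
$$
\int\partial_e\phi\dd\mu_j=2a_j\int y^{a_j}\,\partial_eU_j\,\nabla\phi\cdot\nabla U_j=O(\sqrt{a_j}).
$$
So $\mu$ is the product of $\dd z$ and a measure on $\R^2$ that is homogeneous of degree $1$. Consequently,
$$
\mu=\lambda(\dd\theta)\dd r\dd z
$$
for a finite measure $\lambda$ on the circle, and $\mu$ does not charge the edge.

Let $p$, with $r(p)>0$, be a cluster point of a sequence $p_j\in\partial\cC_j$. By~\ref{S3} and~\eqref{flat}, for small $\rho$,
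$$
\sigma|B_1'|\rho^n\le\mu\big(\overline{B_\rho(p)}\big)\le C\rho^n\,\lambda\Big(\Big\{|\theta-\theta(p)|\le\frac{2\rho}{r(p)}\Big\}\Big).
$$
Hence $\lambda(\{\theta(p)\})\ge c(n)$, and the angles of all such points form a finite set $A\subset[-\beta,\beta]$.

A compact set that meets neither the edge nor $\{\theta\in A\}$ misses $\partial\cC_j$ for large $j$. This has two consequences. First, $\lambda$ is concentrated on $A$, by~\eqref{grad}. Second, $u_j$ converges almost everywhere to $u_\Sigma\coloneqq\chi_{\Sigma^c}-\chi_\Sigma$, where $\Sigma$ is a fan whose angles $\theta_1<\dots<\theta_{2m}$ belong to $A$, possibly with $m=0$. Finally, by~\eqref{flat},
\begin{equation}\label{dens}
\Theta(\cC_j)=\frac{\mu_j(B_1^+)}{a_je_{s_j}}\longrightarrow\frac{\lambda(A)}{2\sigma}.
\end{equation}

\smallskip\noindent\textbf{Step 3. The inequality inherited by the fan.}
We claim that, for some $\gamma>0$ and every admissible $f$,
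\begin{equation}\label{key}
\int f'\dd\lambda+\gamma\sum_{i=1}^{2m}f(\theta_i)F_i\le\sigma\sum_{i=1}^{2m}f'(\theta_i),
\end{equation}
where the $F_i$ are computed with $s=1$.

Let $\widetilde U_j$ be the extension of $u_\Sigma$ with parameter $s_j$. Both $U_j$ and $\widetilde U_j$ converge in $C^1_{\rm loc}(\{y>0\})$ to the harmonic extension $U$ of $u_\Sigma$. We write~\eqref{id}, with $s=s_j$, for $\cC_j$ and for $\Sigma$, and compare the three terms.

\emph{The terms with $T_f$.} We apply~\eqref{LP} to $u_j-u_\Sigma$, letting first $j\to\infty$ and then $M\to\infty$. This gives $\int_{B_2^+}y|\nabla(U_j-\widetilde U_j)|^2\to0$. We use this in $\{r>\delta\}$ and~\eqref{carleson} in $\{r\le\delta\}$, and let $\delta\to0$. The difference of the two terms tends to zero.

\emph{The terms with $\nabla^\top$.} The function $\widetilde U_j$ does not depend on $z$ and is $0$-homogeneous. Hence $|\nabla^\top\widetilde U_j|=\frac yr|\partial_y\widetilde U_j|\le C/r$, and $r^{-2}$ is integrable on $D$. So the term for $\Sigma$ converges to $2\int\varphi f'|\nabla^\top U|^2$. The lower limit of the term for $\cC_j$ is at least this number. Indeed, Fatou's lemma applies in $\{\theta\in J\}$, where $f'\ge0$, and~\eqref{dom} gives dominated convergence elsewhere.

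\emph{The terms with the factor $a_j$.} Let $I\coloneqq\int_{\R^{n-1}}\int_0^\infty\eta(|(r,z)|)\dd r\dd z$. The function $\varphi f'$ is bounded and is continuous off the edge, which is $\mu$-negligible. So the term for $\cC_j$ tends to $I\int f'\dd\lambda$.

The measures $a_jy^{a_j}|\nabla\widetilde U_j|^2\dd x\dd y$ converge to $\sigma\Ha^n|_{\partial\Sigma}$. Away from the edge this follows from~\eqref{grad} and~\eqref{flat}, since $\Sigma$ agrees with a half-space near each point of a face. By homogeneity, their mass in $\{r^2+y^2<\delta^2,\,|z|<R\}$ is then at most $C_R\delta$, so nothing concentrates on the edge. Thus the term for $\Sigma$ tends to $I\sigma\sum_if'(\theta_i)$.

Finally, $Q_{\cC_j}(Z_f)=0$, while $Q_\Sigma(Z_f)\to I\gamma\sum_if(\theta_i)F_i$ by~\eqref{Qfan}, with $\gamma\coloneqq\lim_{s\to1}\gamma_{n,s}b_{n,s}>0$. Subtracting the two identities and dividing by $I$ gives~\eqref{key}.

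\smallskip\noindent\textbf{Step 4. Conclusion.}
For $1\le l<2m$, take an admissible $f$ that, within $J$, equals $0$ for $\theta\le\theta_l$ and $1$ for $\theta\ge\theta_{l+1}$. Then $f'(\theta_i)=0$ for all $i$, and~\eqref{key} gives $S_l\le0$. Since $\theta_{2m}-\theta_1\le2\beta<3\pi/2$, Lemma~\ref{lem:angle} with $s=1$ forces $m\le1$.

Next, given $\delta>0$, take an admissible $f$ with $f'=1$ on the finite set $A$ and $|f|\le\delta$ on $J$. Letting $\delta\to0$ in~\eqref{key}, we get $\lambda(A)\le2m\sigma\le2\sigma$. By~\eqref{dens}, $\lim_j\Theta(\cC_j)\le1$. This contradicts Proposition~\ref{prop:gap} and completes the proof.
\end{proof}

\end{document}
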